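\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, mathrsfs, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathscr L}
\newcommand{\les}{\lesssim}
\renewcommand{\phi}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Case}[1]{\smallskip\noindent\underline{Case #1:}}
\newcommand{\Step}[1]{\smallskip\noindent\underline{Step #1:}}

\begin{document}
\title[Nonlinear waves with a large potential]{Existence and Blow-up of Small Nonradial Waves with a Large Sign-Changing Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

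\begin{abstract}
We consider $\p_t^2u-\Delta u+Vu=|u|^p$ in $n\geq3$ space dimensions, where $1<p<1+4/(n-3)$ and $V$ is any bounded potential that is $O(|x|^{-\kappa})$ for some $\kappa>2$. No symmetry is assumed. All small data of decay rate $k$ give rise to global solutions if and only if $p$ exceeds the Strauss power, $k\geq 2/(p-1)$, and $-\Delta+V$ is non-negative with no eigenvalue or resonance at zero. When only the condition on $k$ fails, we find the exact order of the lifespan.
\end{abstract}
\maketitle

\section{Introduction}
Consider the Cauchy problem
\begin{equation}\label{we}
\left\{\begin{array}{ll}
\p_t^2u-\Delta u+V(x)u=F(u) &\text{in } \R^n\times(0,T),\\
u(x,0)=\phi(x),\quad \p_tu(x,0)=\psi(x) &\text{in } \R^n,
\end{array}\right.
\end{equation}
with a nonlinear term of order $p>1$ and small data that decay like $|x|^{-k}$ and $|x|^{-k-1}$. Our goal is to decide for which $p$, $k$ and $V$ the solutions are global.

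First, suppose that $V\equiv0$. For data of compact support, the dividing line is the positive root $p_n$ of
\begin{equation}\label{pn}
(n-1)p_n^2=(n+1)p_n+2.
\end{equation}
This is due to John \cite{Jo} when $n=3$. In high dimensions, existence for $p_n<p\leq (n+3)/(n-1)$ is due to Georgiev, Lindblad and Sogge \cite{GLS} and Tataru \cite{Tat}, while blow-up for $p\leq p_n$ is shown in \cite{Sid,YZ,Zh}. Data of noncompact support are treated in \cite{DGK}. At the critical decay rate $k=2/(p-1)$, nonradial self-similar solutions were constructed for $p$ near $p_n$ when $n\leq5$ \cite{KNO}, and for a range of larger powers in \cite{Pl}.

Next, suppose that a potential is present. When $n=3$, existence is known for small potentials \cite{ST} and for classes of non-negative ones \cite{GHK,GK}. There are also robust methods for perturbed wave equations \cite{HMSSZ,MW,AMW}, but those are confined to $n\leq4$. In higher dimensions, the results we know for $p$ near $p_n$ are all radial. Dai, Fang and Wang \cite{DFW} treat the exact inverse-square potential. Karageorgis \cite{Ka}, whose work is our starting point, treats small radial $\mathcal C^1$ potentials of decay rate $\kappa>2$ and radial data in $n\geq4$ dimensions. He assumes $p_n<p<1+4/(n-3)$ for odd $n$ and $p_n<p<1+4/(n-2)$ for even $n$. He obtains global solutions if $k\geq2/(p-1)$, and a lower bound for the lifespan otherwise.

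In this paper, we remove the symmetry of the data along with the symmetry, the smallness and the regularity of the potential. Let us list our hypotheses, writing $\br x=1+|x|$. For the nonlinear term, we assume
\begin{equation}\label{F}
F\in\mathcal C^1(\R),\qquad F(0)=0,\qquad |F'(u)|\leq A|u|^{p-1}.
\end{equation}
The potential is a real measurable function such that
\begin{equation}\label{V}
|V(x)|\leq V_0\br x^{-\kappa}\qquad\text{for some } \kappa>2 \text{ and some } V_0>0.
\end{equation}
In place of smallness, we ask that $H=-\Delta+V$ be \emph{subcritical}: for some $c_0>0$,
\begin{equation}\label{S}
Q(f)\equiv\int_{\R^n}|\nabla f|^2+Vf^2\,dx\geq c_0\int_{\R^n}|\nabla f|^2\,dx,\qquad f\in \mathcal C_c^\infty(\R^n).
\end{equation}
This says that $H\geq0$ and that zero is neither an eigenvalue nor a resonance. By Hardy's inequality, it holds whenever $V\geq-c|x|^{-2}$ with $c<(n-2)^2/4$. The data are subject to
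\begin{equation}\label{da}
\begin{gathered}
\|\phi\|_{H^{3/2}(|x|<2)}+\|\psi\|_{H^{1/2}(|x|<2)}\leq\e,\\
\sum_{|\alpha|\leq2}|x|^{|\alpha|}|\p^\alpha\phi(x)|+\sum_{|\alpha|\leq1}|x|^{|\alpha|+1}|\p^\alpha\psi(x)|\leq\e|x|^{-k}\quad\text{for } |x|\geq1.
\end{gathered}
\end{equation}
By a \emph{solution} of \eqref{we} we mean a function
\begin{equation}\label{q0}
u\in L^{q_0}_{\rm loc}(\R^n\times[0,T)),\qquad q_0=\max\Bigl(p+1,\ \frac{(n+1)(p-1)}2\Bigr),
\end{equation}
such that, for all $\Phi\in\mathcal C_c^\infty(\R^n\times[0,T))$,
\begin{equation}\label{weak}
\int\bigl(\psi\,\Phi-\phi\,\p_t\Phi\bigr)\big|_{t=0}\,dx+\iint F(u)\Phi\,dx\,dt=\iint u\,(\p_t^2+H)\Phi\,dx\,dt.
\end{equation}

\begin{theorem}\label{et}
Let $n\geq3$ and
\begin{equation}\label{pf}
p_n<p<1+\frac4{n-3},
\end{equation}
with no upper bound when $n=3$. Assume \eqref{F}, \eqref{V} and \eqref{S}, and let the data satisfy \eqref{da} for some $k\geq0$. If $\e$ is sufficiently small, then \eqref{we} has a unique solution with $T=\infty$ in the case $k\geq2/(p-1)$, and with
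\begin{equation}\label{lb}
T\geq c\,\e^{-(p-1)/(2-k(p-1))}
\end{equation}
in the case $k<2/(p-1)$. The constant $c>0$ does not depend on $\e$.
\end{theorem}

\begin{rem}
The hypotheses of \cite[Theorem 1.1]{Ka} imply ours, up to a constant factor in $\e$. In particular, the data allowed there obey $|\p^\alpha\phi|+|x||\p^\alpha\psi|\les \e|x|^{2-n/2-|\alpha|}$ near the origin, for the same $\alpha$ as in \eqref{da}, so they lie locally in $H^{3/2}\times H^{1/2}$. The radial solutions of \cite{Ka} are $\mathcal C^1$ away from $x=0$, and we make no such claim for ours. To our knowledge, Theorem \ref{et} is the first nonradial existence result with a potential that reaches $p_n$ when $n\geq5$. We have not found the case $k=2/(p-1)$ in the literature for nonradial data, $n\geq6$ and $p$ near $p_n$, even with $V\equiv0$.
\end{rem}

\begin{rem}\label{inv}
When $p<(n+3)/(n-1)$, one may add to $V$ any measurable $V_1(x,t)$ with $|V_1|\leq\de_0\br x^{-2}$, where $\de_0>0$ depends on $n,p,V$. Thus small tails of the critical decay rate $\kappa=2$ are also admissible. This is shown at the end of section \ref{bex}.
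\end{rem}

Our second theorem shows that the conditions on $k$, on the lower bound for $p$ and on $H$ are all necessary, and that \eqref{lb} is sharp.

\begin{theorem}\label{bt}
Let $n\geq3$, $p>1$ and $F(u)=|u|^p$, and assume \eqref{V}. Let $\phi=0$ and let $\psi\geq0$ be continuous and not identically zero.
\begin{itemize}
\item[(a)] Suppose that \eqref{S} holds and that $\psi\geq\e\br x^{-k-1}$, where $0<\e\leq1$ and $0\leq k<2/(p-1)$. Then any solution has $T\leq C\e^{-(p-1)/(2-k(p-1))}$.
\item[(b)] If \eqref{S} holds, $p\leq p_n$ and $\psi$ has compact support, there is no global solution.
\item[(c)] If \eqref{S} fails and $\psi$ has compact support, there is no global solution.
\end{itemize}
\end{theorem}

\begin{corollary}
Let $n\geq3$, $1<p<1+4/(n-3)$, $k\geq0$ and $F(u)=|u|^p$, and assume \eqref{V}. There exists $\e>0$ such that all data \eqref{da} yield global solutions if and only if
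\[
p>p_n,\qquad k\geq\frac2{p-1},\qquad\text{and}\qquad -\Delta+V \text{ is subcritical.}
\]
\end{corollary}

\begin{rem}
Part (a) was proved in \cite{Ka} for radial potentials that are non-positive at infinity, and part (c) was proved there when $H$ has a negative eigenvalue. The new case of (c) is that of a zero eigenvalue or resonance, which forces blow-up for every $p>1$. For $V\geq0$, results of type (b) appear in \cite{LLTW,ITW}. Our proof of (b) adapts the test functions of \cite{YZ,ISW} to potentials that change sign.
\end{rem}

\begin{rem}
We do not settle existence for $n\geq4$ and $p\geq1+4/(n-3)$. That range calls for more than one derivative of $F$. Even when $V\equiv0$, the full range of powers appears to be known only for $n\leq9$; see \cite{SW}.
\end{rem}

In high dimensions, $F$ is too rough to be commuted with several vector fields. We rely instead on Tataru's weighted Strichartz estimate, and our main step is to extend it to $\p_t^2+H$ for the same range of positive weights. The use of Kato smoothing to absorb a potential goes back to \cite{RS,BPST}. What is needed here in addition is to carry a growing weight through that argument when $V$ is large and $\kappa$ is close to $2$. To reach the critical decay rate, we add the dyadic pieces of the data one at a time, starting with the outermost. This is in the spirit of nonlinear interpolation \cite{Tar}.

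The paper is organized as follows. Section \ref{pre} collects some facts about $H$. The weighted estimates are proved in section \ref{apr}, and Theorem \ref{et} in section \ref{bex}. Section \ref{BD} deals with parts (a) and (b) of Theorem \ref{bt}, and section \ref{BP} with part (c). The known estimates that we use for the free equation are stated in section \ref{app}.

\section{Preliminaries}\label{pre}
From now on, $n\geq3$ and \eqref{V} holds. We set $k_c=2/(p-1)$ and $b=2(n+1)/(n-1)$. With each exponent $2<q\leq b$, we associate the parameters
\begin{equation}\label{th}
\theta=\frac12-\frac1q\in\Bigl(0,\frac1{n+1}\Bigr],\qquad \beta=1-(n+1)\theta\geq0.
\end{equation}
Note that $1/q'=1/q+2\theta$. For the choice $q=\min(p+1,b)$, one has $q\leq q_0$ and
\begin{equation}\label{mult}
\frac{q_0}{p-1}=\frac1{2\theta}.
\end{equation}
We denote by $\LL_0$ and $\LL$ the forward Duhamel operators of $\p_t^2-\Delta$ and $\p_t^2+H$. Since $V$ is bounded, both have unit speed of propagation. We write $\|\cdot\|_q$ for the norm of $L^q(\R^{n+1})$, and $R_0(z)=(-\Delta-z^2)^{-1}$ for $\operatorname{Im}z\geq0$, with boundary values on the real axis. Finally, we fix a smooth function $0\leq\xi\leq1$ with $\xi=1$ on $[0,1/2]$ and $\xi=0$ on $[3/4,\infty)$.

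\begin{lemma}[Uniqueness]\label{un}
Let $p>1$ and assume \eqref{F}. Two solutions whose data agree for $|x-x_0|<R$ coincide in the cone $|x-x_0|<R-t$, as long as both exist.
\end{lemma}

\begin{proof}
Take $q=\min(p+1,b)$. The difference $w\in L^q_{\rm loc}$ satisfies $(\p_t^2-\Delta)w=Ww$, where $W\in L^{1/(2\theta)}_{\rm loc}$ by \eqref{mult}. On a compact backward cone $\mathcal K$ inside the given one, $w=\LL_0(1_{\mathcal K}Ww)$. After a translation in time, Lemma \ref{tat} shows that $\LL_0$ maps $L^{q'}(\mathcal K)$ to $L^q(\mathcal K)$. Cut $\mathcal K$ into finitely many time slices on which the norm of $W$ is small. By H\"older's inequality, $w$ vanishes on each slice in turn.
\end{proof}

\begin{lemma}\label{pos}
{\rm(a)} If $f=-(-\Delta)^{-1}(Vf)$ with $f\in L^\infty$ or $f\in L^{2n/(n-2)}$, then $|f|\les\br x^{2-n}$, $f\in\dot H^1$ and $Q(f)=0$.

{\rm(b)} Assume \eqref{S}. For some $\la_0>0$, there are solutions of $(H+\la^2)\chi_\la=0$, depending continuously on $\la\in[0,\la_0]$, such that
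\begin{equation}\label{chi}
\chi_\la(x)\approx\br{\la x}^{-(n-1)/2}e^{\la|x|}
\end{equation}
uniformly in $\la$ and $x$. In particular, $h=\chi_0$ satisfies $h\approx1$ and $|\nabla h|\les|x|^{-1}$.
\end{lemma}

\begin{proof}
In part (a), $f$ is bounded by local elliptic regularity. The function $(-\Delta)^{-1}\br x^{-s}$ is $O(\br x^{2-s})$ if $2<s<n$ and $O(\br x^{2-n})$ if $s>n$. Since $\kappa>2$, finitely many iterations give the stated decay. Then $Vf\in L^{2n/(n+2)}$, so $f\in\dot H^1$ and $Q(f)=0$.

For part (b), let $e_\la(x)$ be the mean of $e^{\la x\cdot\omega}$ over the unit sphere. This function is radial and non-decreasing in $|x|$, it solves $\Delta e_\la=\la^2e_\la$, and it obeys \eqref{chi}. On the space of bounded continuous functions, define
\[
S_\la f=e_\la^{-1}(\la^2-\Delta)^{-1}(Ve_\la f).
\]
If $0\leq m\les\br x^{-\kappa}$ is radial, then $y=(-\Delta)^{-1}m$ is radial and non-increasing, so
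\[
(\la^2-\Delta)(e_\la y)=e_\la m-2\nabla e_\la\cdot\nabla y\geq e_\la m.
\]
Hence $(\la^2-\Delta)^{-1}(e_\la m)\leq e_\la y$. It follows that the part of $V$ in $|x|>R$ contributes $O(R^{2-\kappa})$ to $\|S_\la\|$, uniformly in $\la$. The other part has a kernel that is continuous in $\la\in[0,1]$ and bounded by $C_R|x-x'|^{2-n}1_{|x'|\leq R}$. Thus $S_\la$ is continuous in norm and $S_0$ is compact. By part (a) and \eqref{S}, $I+S_0$ is injective, hence invertible.

The function $h=(I+S_0)^{-1}1$ solves $Hh=0$ and tends to $1$ at infinity. Its negative part $h_-$ has compact support and $Q(h_-)=0$, so $h\geq0$. Harnack's inequality now gives $h\approx1$. The gradient bound is the interior estimate on balls of radius $|x|/2$. For small $\la$, we take $\chi_\la=e_\la\,(I+S_\la)^{-1}1$ and note that $\chi_\la/e_\la\to h$ uniformly as $\la\to0$.
\end{proof}

Fix $0<\de<1/2$ with $2\de\leq\kappa-2$, and set
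\begin{equation}\label{K}
a(x)=\br x^{-1-\de},\qquad K=a\,\LL_0\,Va^{-1}.
\end{equation}
Since $|V|\les a^2$, the operator $K$ is bounded on $L^2(\R^{n+1})$ by \eqref{sm1}. The next lemma is a form of the limiting absorption principle.

\begin{lemma}\label{lap}
Assume \eqref{S}. If $w\in L^2$ vanishes for $t<0$, then
\[
\|w\|_{L^2(t<T)}\leq C\|(I+K)w\|_{L^2(t<T)}
\]
with a constant that does not depend on $T$.
\end{lemma}

\begin{proof}
The Fourier--Laplace transform in time turns $K$ into $\widehat K(z)=aR_0(z)Va^{-1}$. By \eqref{KY}, cutting off both weights to $|x|\leq R$ changes $\widehat K(z)$ by $O(R^{-\de})$ in norm. Together with \eqref{ker} and \eqref{AH}, this shows that $\widehat K(z)$ is compact, is norm continuous for $\operatorname{Im}z\geq0$, and tends to zero as $|z|\to\infty$.

A nonzero element of the kernel of $I+\widehat K(z)$ gives a solution of $f=-R_0(z)Vf$ with $af\in L^2$. When $\operatorname{Im}z>0$, this is ruled out by $H\geq0$. When $z\neq0$ is real, it is ruled out by Lemma \ref{ak}. When $z=0$, Hardy's inequality gives $Vf\in\dot H^{-1}$, so $f\in\dot H^1$ and $Q(f)=0$, contrary to \eqref{S}. Thus $(I+\widehat K(z))^{-1}$ is bounded and analytic in the upper half plane. By the Paley--Wiener theorem, $I+K$ has a bounded inverse which is causal, and the lemma follows.
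\end{proof}

Our last lemma recovers spatial integrability from a time derivative. It is needed only for $p\geq(n+3)/(n-1)$, and it allows us to avoid differentiating $V$.

\begin{lemma}\label{ell}
Assume \eqref{S}. Let $\frac1b-\frac1{n+1}<\frac1{q_1}<\frac1b$ and $\frac1{\tilde q}=\frac1{q_1}+\frac2{n+1}$. Set $V_L(x)=L^2V(Lx)$ and let $B\subset\R^{n+1}$ be a unit ball. If $(\p_t^2-\Delta+V_L)v=G$ in $2B$, then
\[
\|v\|_{L^{q_1}(B)}\les\|v\|_{L^b(2B)}+\|\p_tv\|_{L^b(2B)}+\|G\|_{L^{\tilde q}(2B)}
\]
uniformly in $L\geq1$ and $B$.
\end{lemma}

\begin{proof}
Assume the right hand side is finite. Then $\Delta_{x,t}v=2\p_t^2v+V_Lv-G$ lies in $H^{-1}_{\rm loc}$, so $v\in H^1_{\rm loc}$. With $h_L(x)=h(Lx)$, the function $w=v/h_L$ satisfies
\[
-\operatorname{div}_{x,t}(h_L^2\nabla_{x,t}w)=h_LG-2\p_t(h_L\p_tv).
\]
The ellipticity constants of this equation do not depend on $L$. Define $s$ by $\frac1s=\frac1{q_1}+\frac1{n+1}$, so that $2\leq s\leq b$ and $s<n+1$. Using the Newtonian potential of $1_{2B}h_LG$, we write the right hand side as $\operatorname{div}f$ with
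\[
\|f\|_{L^s(2B)}\les\|G\|_{L^{\tilde q}(2B)}+\|\p_tv\|_{L^b(2B)}.
\]
Let $w_1\in H_0^1(\frac32B)$ solve the same equation. Stampacchia's theorem \cite[\S4]{Sta} for uniformly elliptic equations with bounded measurable coefficients states that $\|w_1\|_{L^{q_1}}\les\|f\|_{L^s}$ for these exponents. As for $w-w_1$, the De Giorgi--Moser estimate bounds its supremum on $B$ by its $L^2$ norm on $\frac32B$.
\end{proof}

\section{A Priori Estimates}\label{apr}
Inside the cone $\Gamma=\{t>|x|\}$, let
\[
\rho=(t^2-|x|^2)^{1/2},\qquad \Sigma_i=\{2^i\leq\rho<2^{i+1}\},\qquad i\in\mathbb Z.
\]
Given $2<q\leq b$ and $\sigma\geq0$, we introduce the norms
\begin{align*}
\|u\|_{X}^2&=\sum_i2^{2\sigma i}\Bigl(\|\rho^{-\beta}u\|_{L^q(\Sigma_i)}+\||x|^{-1}u\|_{L^2(\Sigma_i)}\Bigr)^2,\\
\|G\|_{Y}^2&=\inf_{G=G_1+G_2}\sum_i2^{2\sigma i}\Bigl(\|\rho^{\beta}G_1\|_{L^{q'}(\Sigma_i)}+\||x|G_2\|_{L^2(\Sigma_i)}\Bigr)^2.
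\end{align*}
This section is devoted to the following

\begin{theorem}\label{bes}
Assume \eqref{V} and \eqref{S}. Let $2<q\leq b$ and $0\leq\sigma<(n-1)\theta$. There exists $T_0\geq1$ such that
\[
\|\LL G\|_X\les\|G\|_Y
\]
for all $G$ supported in $\{t-|x|\geq T_0\}$.
\end{theorem}

Since $q'<2<q$, this contains Tataru's estimate \eqref{tat1} with $\LL$ in place of $\LL_0$. Three lemmas are needed for the proof. The first concerns sources that lie in a thin tube around the time axis.

\begin{lemma}\label{tube}
If $G$ is supported in $|x|\leq R$ and $T\geq4R$, then
\[
\|\LL_0G\|_{L^q(T\leq|x|\leq2T)}\les T^{1/2-n\theta}R^{3/2-\theta}\|G\|_2.
\]
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$. Write $\LL_0G=\sum u_\la$ over $\la=1,2,4,\dots$, where $u_1$ has time frequencies $|z|\leq1$ and $u_\la$ has time frequencies $\la/2<|z|\leq\la$ otherwise. Between the regions $|y|\leq1$ and $T\leq|x|\leq2T$, the kernel of $R_0(z)$ is $O(\la^{(n-3)/2}T^{-(n-1)/2})$ by \eqref{ker}. On the latter region, we thus have
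\[
\|u_\la\|_{L^\infty}\les\la^{(n-2)/2}T^{-(n-1)/2}\|G\|_2,\qquad \|u_\la\|_{L^2}\les\la^{-1}T^{1/2}\|G\|_2.
\]
The first bound follows by Cauchy--Schwarz in $y$ and $z$. The second follows from Plancherel's theorem, using \eqref{AH} if $\la\geq2$ and the kernel bound if $\la=1$. H\"older's inequality then gives $\|u_\la\|_{L^q}\les\la^{n\theta-1}T^{1/2-n\theta}\|G\|_2$, which is summable because $n\theta<1$.
\end{proof}

\begin{lemma}\label{free}
If $0\leq\sigma<(n-1)\theta$, then $\|\LL_0G\|_X\les\|G\|_Y$ for all $G$ supported in $\Gamma$.
\end{lemma}

\begin{proof}
Let $G$ be supported in $\Sigma_0$ and set $u=\LL_0G$. Then $u$ vanishes on $\Sigma_l$ for $l<0$, because $\rho$ increases along future-directed causal curves. We claim that, for $l\geq0$,
\begin{align}
\|\rho^{-\beta}u\|_{L^q(\Sigma_l)}&\les2^{-\sigma l}\|G\|_{q'},\label{e1}\\
\|\rho^{-\beta}u\|_{L^q(\Sigma_l)}&\les2^{-\sigma l}\||x|G\|_2,\label{e2}\\
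\||x|^{-1}u\|_{L^2(\Sigma_l)}&\les2^{-\sigma l}\|G\|_{q'},\label{e3}\\
\||x|^{-1}u\|_{L^2(\Sigma_l)}&\les2^{-\sigma l}\||x|G\|_2.\label{e4}
\end{align}
All four norms in the definitions of $X$ and $Y$ scale consistently with $\LL_0$. The lemma therefore follows from these bounds, used with a slightly larger $\sigma$, and Young's inequality in $\ell^2$. The first bound is contained in Lemma \ref{tat}.

\Step1 We dispose of the region $\Gamma'=\Gamma\cap\{|x|>t/20\}$. The section of $\Sigma_0$ at time $t$ has measure $O(t^{n-2})$ and $1/\theta>n-1$, so $|x|^{-1}\in L^{1/\theta}(\Gamma'\cap\Sigma_0)$. By H\"older's inequality and scaling,
\begin{equation}\label{out}
\||x|^{-1}u\|_{L^2(\Gamma'\cap\Sigma_l)}\les\|\rho^{-\beta}u\|_{L^q(\Sigma_l)},\qquad \|G\|_{L^{q'}(\Gamma'\cap\Sigma_0)}\les\||x|G\|_2.
\end{equation}

\Step2 We prove \eqref{e2}. In view of \eqref{e1} and \eqref{out}, we may assume that $G$ is supported in $\Sigma_0\setminus\Gamma'$, where $1\leq t\leq2.01$ and $|x|\leq1/8$. Normalize $\||x|G\|_2=1$, so that $\|G\|_1\les1$. We show that $\|\rho^{\sigma-\beta}u\|_q\les1$ by looking at three regions.

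Where $t\leq10$, we have $\rho\approx1$ on the support of $u$, and the bound follows from \eqref{sm1} since $q\leq b$. Where $t-|x|\geq5$, the formula \eqref{E} gives
\begin{equation}\label{int}
|u|\les\rho^{1-n}.
\end{equation}
Here $\rho^2\approx t(t-|x|)$ and $q(n-1+\beta-\sigma)/2>n$, so $\rho^{\sigma-\beta+1-n}$ lies in $L^q$ of this region. In what remains, $|x|\geq5$ and $\rho^2\approx|x|$. We split $G$ into pieces with $|x|\approx R\leq1/8$ and apply Lemma \ref{tube}. The norm over $|x|\approx T$ is then at most a constant times
\[
T^{(\sigma-\beta)/2+1/2-n\theta}\sum_RR^{1/2-\theta}\les T^{(\sigma-(n-1)\theta)/2},
\]
and this is summable over dyadic $T\geq1$.

\Step3 We deduce \eqref{e3} by duality. As in \cite{Tat}, write $(x,t)=e^\tau\omega$ with $\omega=(\omega',\omega_0)$ in the unit hyperboloid $\mathbb H^n$. Set $\tilde u=\rho^{(n-1)/2}u$ and $\widetilde G=\rho^{(n+3)/2}G$. Then
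\[
\tilde u(\tau)=\int_{-\infty}^\tau\frac{\sin((\tau-\tau')D)}D\,\widetilde G(\tau')\,d\tau',\qquad D^2=-\Delta_{\mathbb H^n}-\frac{(n-1)^2}4.
\]
With respect to $d\tau\,d\omega$, our four norms become
\[
\|\tilde u\|_{L^q},\qquad\||\omega'|^{-1}\tilde u\|_{L^2},\qquad\|\widetilde G\|_{L^{q'}},\qquad\||\omega'|\widetilde G\|_{L^2},
\]
and each $\Sigma_l$ becomes an interval of length $\ln2$ in $\tau$. The operator is a convolution in $\tau$ with a self-adjoint kernel, so its adjoint is its conjugate under $\tau\mapsto-\tau$. Up to this reflection and a translation in $\tau$, \eqref{e3} is the dual of \eqref{e2}.

\Step4 We prove \eqref{e4}. By \eqref{e2}, \eqref{e3} and \eqref{out}, we may assume that $G$ vanishes in $\Gamma'$ and estimate $u$ outside $\Gamma'$ only. For $l\leq3$, we use \eqref{sm1}. For $l\geq4$, we use \eqref{int}, which yields the factor $2^{-l(n-1)/2}\leq2^{-\sigma l}$.
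\end{proof}

Lemma \ref{free} takes care of potentials that are small compared to $|x|^{-2}$. For $t\geq T_0$, our potential has this property outside the paraboloid
\[
P=\{t\geq T_0,\ |x|\leq\sqrt t/10\}.
\]
Inside $P$, we shall use the spectral assumption.

\begin{lemma}\label{par}
Assume \eqref{S}, let $0\leq\sigma\leq1$ and set $K_P=1_PK1_P$. If $T_0$ is large and $w\in L^2$ is supported in $P$, then
\[
\|t^\sigma w\|_{L^2(t<T)}\leq C\|t^\sigma(I+K_P)w\|_{L^2(t<T)},
\]
where $C$ is independent of $T_0$ and $T$.
\end{lemma}

\begin{proof}
For $t\geq T_0$, we have $a\les T_0^{-\de/2}|x|^{-1}$ outside $P$. Thus $K-K_P$ has norm $O(T_0^{-\de/2})$ on functions supported in $P$, by \eqref{sm1}. The case $\sigma=0$ now follows from Lemma \ref{lap}. The general case follows by applying that one to $t^\sigma w$, once we know that the causal operator
\[
\mathcal R=t^\sigma K_Pt^{-\sigma}-K_P
\]
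has an $L^2$ norm which tends to zero as $T_0\to\infty$.

Cut the time axis into the intervals $J_i=[i^2,(i+1)^2)$. On $J_i\cup J_{i+1}$, we have $t^\sigma=i^{2\sigma}(1+O(1/i))$. The blocks of $\mathcal R$ that map $J_i$ to $J_i$ or to $J_{i+1}$ therefore have norm $O(1/i)$, and their sum has norm $O(T_0^{-1/2})$.

In every other nonzero block, the source $(y,s)\in P$ and the target $(x,t)\in P$ satisfy $\sqrt t-\sqrt s\geq1$. This implies
\[
t-s\geq\sqrt t+\sqrt s\geq10|x-y|,
\]
so the fundamental solution is $O((t-s)^{1-n})$ by \eqref{E}. Moreover, the norm of $a$ in $L^2(|x|\leq\sqrt t)$ is $O(t^{(n-2)/4-\de/2})$. These blocks are thus dominated by the operator on $L^2(T_0,\infty)$ with kernel
\[
(t/s)^\sigma(t-s)^{1-n}(ts)^{(n-2)/4-\de/2}\,1_{t-s\geq\sqrt t}.
\]
By Schur's test, the part with $t\leq2s$ has norm $O(T_0^{-\de})$. For the part with $t>2s$, the square of the Hilbert--Schmidt norm is at most a constant times
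\[
\int_{T_0}^\infty s^{(n-2)/2-2\sigma}\int_{2s}^\infty t^{2\sigma-(3n-2)/2}\,dt\,ds\les T_0^{2-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bes}]
By density, we may assume that $G$ is bounded with compact support. We restrict all norms to $t<T$, as causality permits. Then $u=\LL G$ has finite $X$ norm by the energy, Hardy and Sobolev inequalities. Write
\[
u=u_0-\LL_0(1_PVu),\qquad u_0=\LL_0\bigl(G-(1-1_P)Vu\bigr).
\]
On the support of $u$, we have $(1-1_P)|V|\les T_0^{-\de}|x|^{-2}$. Hence Lemma \ref{free} gives
\[
\|u_0\|_X\les\|G\|_Y+T_0^{-\de}\|u\|_X.
\]
The function $w=1_Pau$ satisfies $(I+K_P)w=1_Pau_0$. Since $\rho\approx t$ in $P$ and $\sigma<1$, Lemma \ref{par} gives $\|t^\sigma w\|_2\les\|u_0\|_X$. Using Lemma \ref{free} once more, we obtain
\[
\|u\|_X\les\|u_0\|_X+\|t^\sigma w\|_2\les\|G\|_Y+T_0^{-\de}\|u\|_X.
\]
It remains to fix $T_0$ large and to let $T\to\infty$.
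\end{proof}

\begin{corollary}\label{cor}
Let $V,q,\sigma$ be as in Theorem \ref{bes}. There exists $T_0\geq1$ such that
\begin{align}
\|\rho^{\sigma-\beta}\LL G\|_q&\les\|\rho^\sigma|x|G\|_2,\label{c1}\\
\|\rho^{\sigma-\beta}\LL(Wv)\|_q&\les\sup_i\|\rho^{2\beta}W\|_{L^{1/(2\theta)}(\Sigma_i)}\cdot\|\rho^{\sigma-\beta}v\|_q\label{c2}
\end{align}
whenever $G$ and $Wv$ are supported in $\{t-|x|\geq T_0\}$. The same holds for the potentials $V_L=L^2V(L\,\cdot)$, uniformly in dyadic $L\geq1$.
\end{corollary}

\begin{proof}
The first bound is immediate. For the second, apply the theorem to $1_{\Sigma_i}Wv$ with some $\sigma'\in(\sigma,(n-1)\theta)$ and use H\"older's inequality. This piece does not reach $\Sigma_l$ if $l<i$, while its contribution carries the factor $2^{-(\sigma'-\sigma)(l-i)}$ if $l\geq i$. Now sum by Young's inequality in $\ell^q$. The last assertion follows by scaling, since $LT_0\geq T_0$.
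\end{proof}

\begin{rem}\label{small}
One has $\|V_1u\|_Y\leq\sup(|x|^2|V_1|)\,\|u\|_X$. The theorem and its corollary thus persist when a potential $V_1(x,t)$ with $\sup|x|^2|V_1|$ small is added to $V$. Taking $V=0$, we see that $T_0$ and the constants are uniform over all sufficiently small potentials.
\end{rem}

\section{Existence of solutions}\label{bex}
Assume \eqref{pf}. We take $q=\min(p+1,b)$ and set $\gamma=k_c\beta$. A short computation gives
\begin{equation}\label{gam}
\gamma+\frac{n+1}{q_0}=k_c.
\end{equation}
We call $p$ \emph{subconformal} if $p+1<b$ and \emph{superconformal} otherwise.

In the subconformal case, $q=q_0=p+1$, $\gamma>0$ and $\beta+\gamma=k_c-(n-1)/2$. The inequality $\beta+\gamma<(n-1)\theta$ reads $2(p+1)<(n-1)p(p-1)$, so it is equivalent to $p>p_n$.

In the superconformal case, $q=b\leq q_0$ and $\beta=\gamma=0$. The upper bound in \eqref{pf} is equivalent to $1/q_0>1/b-1/(n+1)$, so we may fix some $q_1>q_0$ as in Lemma \ref{ell}.

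In either case, we fix $\eta>0$ so small that $\sigma=\beta+\gamma+\eta<(n-1)\theta$. Let $T_0$ be such that Corollary \ref{cor} holds both for this $\sigma$ and for $\sigma=0$. It is convenient to solve the equation for all $t\in\R$, so we set
\[
\mathcal D=\{|x|\leq|t|+2\},\qquad \rho_*=\bigl((|t|+\Lambda)^2-|x|^2\bigr)^{1/2},\qquad\Lambda=T_0+4.
\]
In $\mathcal D$, one has $\rho_*^2\approx(|t|+1)(|t|-|x|+\Lambda)$. By translation and reflection in time, Corollary \ref{cor} applies with $\rho_*$ in place of $\rho$ to sources supported in $\mathcal D$. Here $\LL$ is understood to have zero data at $t=0$.

For functions supported in $\mathcal D$, we use the norm
\[
\|v\|=\begin{cases}\|\rho_*^{\gamma+\eta}v\|_q&\text{if $p$ is subconformal,}\\
\|\rho_*^{\eta}v\|_b+\|\p_tv\|_b+\|v\|_{q_1}&\text{if $p$ is superconformal.}\end{cases}
\]
We also need the weaker quantity
\[
[u]=\sup_i\|\rho_*^\gamma u\|_{L^{q_0}(\mathcal D\cap\{2^i\leq\rho_*<2^{i+1}\})}.
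\]
By \eqref{mult} and the identity $\gamma(p-1)=2\beta$, the supremum in \eqref{c2} equals $[u]^{p-1}$ when $W=1_{\mathcal D}|u|^{p-1}$.

\begin{lemma}\label{sum}
Let $v_0,v_1,\dots$ be finitely many functions supported in $\mathcal D$ with $\|v_j\|\leq1$, and let
\[
U(x,t)=\sum_{j\geq0}2^{-jk_c}v_j(2^{-j}x,2^{-j}t).
\]
Then $[U]\les1$. In the superconformal case, one also has $\|\p_tU\|_b\les1$. The constants do not depend on the number of terms.
\end{lemma}

\begin{proof}
The $j$th term contributes $2^{j((n-3)/2-k_c)}$ to $\|\p_tU\|_b$, and $k_c>(n-3)/2$ by \eqref{pf}. This proves the second assertion.

For the first, fix $i,j$ and set $\mu=2^{i-j}$ and $\tilde\rho=((|t|+2^{-j}\Lambda)^2-|x|^2)^{1/2}$. By \eqref{gam}, the contribution of the $j$th term to the $i$th norm in $[U]$ is
\[
\|\tilde\rho^\gamma v_j\|_{L^{q_0}(Z)},\qquad Z=2^{-j}\mathcal D\cap\{\mu\leq\tilde\rho<2\mu\}.
\]
It suffices to bound this by $C\min(\mu,1/\mu)^c$ for some $c>0$. Note that $Z\subset\mathcal D$ and that $\rho_*\geq\max(\tilde\rho,1)$ on $Z$.

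\Case1 If $p$ is subconformal, then $q_0=q$ and $\tilde\rho^\gamma\les\min(\mu^\gamma,\mu^{-\eta})\rho_*^{\gamma+\eta}$ on $Z$, as needed.

\Case2 If $p$ is superconformal, then $b\leq q_0<q_1$, so H\"older's inequality gives $\|\rho_*^{\eta_1}v_j\|_{q_0}\les1$ for some $\eta_1>0$. This settles the case $\mu\geq1$. For $\mu<1$, let $T=\mu^{-1/(n-1)}$. The part of $Z$ with $|t|\geq T$ contributes $O(T^{-\eta_1/2})$, since $\rho_*^2\gtrsim T$ there. The other part has measure $O(\mu^2T^{n-1})=O(\mu)$, so it contributes $O(\mu^{1/q_0-1/q_1})$.
\end{proof}

Choose $\zeta_0\in\mathcal C_c^\infty(|x|<2)$ with $\zeta_0=1$ for $|x|\leq1$, and let $\zeta_j(x)=\zeta_0(2^{-j}x)-\zeta_0(2^{1-j}x)$ for $j\geq1$. The rescaled pieces of the data are
\[
\phi_j=2^{jk_c}(\zeta_j\phi)(2^j\,\cdot),\qquad\psi_j=2^{j(k_c+1)}(\zeta_j\psi)(2^j\,\cdot).
\]
They are supported in $|x|\leq2$, and they vanish for $|x|\leq1/2$ when $j\geq1$.

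\begin{prop}\label{crit}
Assume \eqref{F}, \eqref{V}, \eqref{S} and \eqref{pf}. There exists $\e_0>0$ with the following property. If $N\geq0$ and
\[
\|\phi_j\|_{H^{3/2}}+\|\psi_j\|_{H^{1/2}}\leq\e\leq\e_0,\qquad0\leq j\leq N,
\]
then \eqref{we} has a global solution with data $\sum_{j\leq N}\zeta_j\,(\phi,\psi)$.
\end{prop}

\begin{proof}
Let $M$ be a large constant to be chosen. By downward induction on $J=N,\dots,0$, we construct $v_J$, supported in $\mathcal D$ and with $\|v_J\|\leq M\e$, such that
\[
\sum_{j=J}^N2^{-jk_c}v_j(2^{-j}x,2^{-j}t)
\]
solves the equation on $\R^{n+1}$ with data $\sum_{j=J}^N\zeta_j\,(\phi,\psi)$.

Suppose that $v_{J+1},\dots,v_N$ are known, and rescale by $L=2^J$. This replaces $V$ by $V_L$ and $F$ by $F_L(u)=L^{pk_c}F(L^{-k_c}u)$, which satisfies \eqref{F} with the same $A$. The solution found so far becomes
\[
U=\sum_{j\geq1}2^{-jk_c}v_{J+j}(2^{-j}x,2^{-j}t),
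\]
with $U=0$ if $J=N$. Given $v$, let $\mathcal Tv$ be the solution $w$ of
\begin{equation}\label{it}
(\p_t^2-\Delta+V_L)w=G\equiv F_L(U+v)-F_L(U),\qquad(w,\p_tw)|_{t=0}=(\phi_J,\psi_J).
\end{equation}
We seek a fixed point of $\mathcal T$ in the set $\mathcal B$ of all $v$ supported in $\mathcal D$ with $\|v\|\leq M\e$. In the superconformal case, we also require $v(\cdot,0)=\phi_J$. By weak compactness, $\mathcal B$ is complete for the metric $\|\rho_*^{\gamma+\eta}(v-\tilde v)\|_q$. If $v,\tilde v\in\mathcal B$, then Lemma \ref{sum} gives
\begin{equation}\label{W}
[\,|U|+|v|+|\tilde v|\,]\les M\e.
\end{equation}
Below, $\LL$ refers to the potential $V_L$, and no implicit constant depends on $J$, $N$ or $M$.

\Step1 We estimate the weighted norm. Let $w_0$ be the free wave with data $(\phi_J,\psi_J)$. For $t\geq0$,
\[
w=\xi(t)w_0-\LL\bigl(\xi''w_0+2\xi'\p_tw_0+\xi V_Lw_0\bigr)+\LL G,
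\]
and there is a similar formula for $t\leq0$. Recall that $|V_L|\les|x|^{-2}$. By the energy, Sobolev and Hardy inequalities and \eqref{c1}, the first two terms contribute $O(\e)$. To the last one, we apply \eqref{F}, \eqref{c2} and \eqref{W}. This gives
\begin{align}
\|\rho_*^{\gamma+\eta}\mathcal Tv\|_q&\les\e+(M\e)^p,\label{s1}\\
\|\rho_*^{\gamma+\eta}(\mathcal Tv-\mathcal T\tilde v)\|_q&\les(M\e)^{p-1}\|\rho_*^{\gamma+\eta}(v-\tilde v)\|_q.\label{s2}
\end{align}
The next two steps concern the superconformal case only.

\Step2 We estimate $\p_tw$. For almost every $x$, the functions $U$ and $v$ are absolutely continuous in $t$. The chain rule gives
\[
|\p_tG|\les1_{\mathcal D}\,(|U|+|v|)^{p-1}(|\p_tU|+|\p_tv|).
\]
By \eqref{c2} with $\sigma=0$ and Lemma \ref{sum}, we get $\|\LL(\p_tG)\|_b\les(M\e)^p$. Since $V_L$ does not depend on time, differentiation of \eqref{it} in the sense of distributions yields
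\[
\p_tw=z_0-\LL(V_Lz_0)+\LL(\p_tG),
\]
where $z_0$ is the free wave with data
\[
\bigl(\psi_J,\ \Delta\phi_J-V_L\phi_J+G(\cdot,0)\bigr).
\]
These data are supported in $|x|\leq2$, and we claim that they are $O(\e)$ in $\dot H^{1/2}\times\dot H^{-1/2}$. Indeed, $V_L$ is uniformly bounded on the support of $\phi_J$. On that set, $U(\cdot,0)$ is a fixed rescaling of $\phi_{J+1}$, or zero. Since $p<(n+1)/(n-3)$, the space $H^{3/2}$ embeds in $L^{2np/(n+1)}$. Thus $G(\cdot,0)$ is $O(\e^p)$ in $L^{2n/(n+1)}\subset\dot H^{-1/2}$, and the claim follows. Using \eqref{sm2} and \eqref{c1} with $\sigma=0$, we conclude that
\begin{equation}\label{s3}
\|\p_tw\|_b\les\e+(M\e)^p.
\end{equation}
The same computation shows that $w$ has trace $\phi_J$ at $t=0$.

\Step3 We estimate $\|w\|_{q_1}$. If $B$ is a unit ball, then $\rho_*$ varies by a bounded factor on $2B\cap\mathcal D$. Since $q_0/(p-1)=(n+1)/2$, H\"older's inequality and \eqref{W} give
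\[
\|G\|_{L^{\tilde q}(2B)}\les(M\e)^{p-1}\|v\|_{L^{q_1}(2B)}.
\]
Apply Lemma \ref{ell} on a cover of $\R^{n+1}$ by unit balls with bounded overlap, and sum in $\ell^{q_1}$. As $b<q_1$, we find that
\begin{equation}\label{s4}
\|w\|_{q_1}\les\|w\|_b+\|\p_tw\|_b+(M\e)^p\les\e+(M\e)^p.
\end{equation}

By \eqref{s1}, \eqref{s3} and \eqref{s4}, we have $\|\mathcal Tv\|\leq C\e+C(M\e)^p$. We take $M=2C$ and then $\e_0$ small. The same estimates with $G=0$ show that $\mathcal B$ is not empty. Thus $\mathcal T$ maps $\mathcal B$ to itself, and it is a contraction by \eqref{s2}. Its fixed point is the desired $v_J$, which lies in $L^{q_0}_{\rm loc}$ by Lemma \ref{sum}.
\end{proof}

The potential entered this proof only through Corollary \ref{cor}, the upper and lower bounds for $h$, and the bound $|V|\les\br x^{-2}$. When $V$ is small, $h$ is close to $1$. By Remark \ref{small}, a single $\e_0$ then serves for all sufficiently small potentials supported in $|x|\leq2$.

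\begin{proof}[Proof of Theorem \ref{et}]
Uniqueness is Lemma \ref{un}. Our assumption \eqref{da} implies
\[
\|\phi_j\|_{H^{3/2}}+\|\psi_j\|_{H^{1/2}}\les\e\,2^{j(k_c-k)}.
\]
If $k\geq k_c$, then Proposition \ref{crit} applies for every $N$. The resulting solutions have the given data for $|x|\leq2^N$. By Lemma \ref{un}, they agree on any compact set once $N$ is large, so they define a global solution.

If $k<k_c$, we define $T$ by $\e T^{k_c-k}=c_1$, where $c_1$ is a small constant. This is the value in \eqref{lb}, and it is large when $\e$ is small. Proposition \ref{crit} applies with $8T\leq2^N<16T$ and gives a solution in the cone over the ball $|x|<8T$.

Next, let $|x_0|\geq4T$ and pass to the variables $(y,s)$ with $(x,t)=(x_0+Ty,Ts)$, multiplying $u$ by $T^{k_c}$. For $|y|\leq3$, the new data are $O(c_1)$ in $\mathcal C^2\times\mathcal C^1$ and the new potential is $O(T^{2-\kappa})$. We cut off the potential to $|y|\leq2$, and we cut off the data smoothly between $|y|=2$ and $|y|=3$. Proposition \ref{crit} then applies uniformly in $x_0$ and gives a solution in the cone over the ball $|x-x_0|<2T$. All these cones cover $\R^n\times[0,T)$, and the solutions agree on the overlaps by Lemma \ref{un}.
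\end{proof}

In the subconformal case, Steps 2 and 3 are not needed, so $h$ plays no role and the potential may depend on time. Remark \ref{inv} then follows from Remark \ref{small}. The only change is that the rescaled potential in the last paragraph is $O(\de_0+T^{2-\kappa})$.

\section{Blow-up due to the initial data and the nonlinear term}\label{BD}
In this section and the next, $F(u)=|u|^p$, $\phi=0$ and $\psi\geq0$. By approximation, the identity \eqref{weak} holds for compactly supported $\Phi$ that lie in $W^{2,s}$ for all $s<\infty$. If $\psi$ is supported in $|x|\leq R$, then $u$ is supported in $|x|\leq t+R$ by Lemma \ref{un}, so $\Phi$ need only have compact support in time.

\begin{proof}[Proof of Theorem \ref{bt}(a)]
We may assume that $T\geq1$. With $h$ as in Lemma \ref{pos}, take
\[
\Phi=h(x)\,\xi(t/T)^{2p'}\,\xi(|x|/T)^{2p'}.
\]
Since $Hh=0$, $h\approx1$ and $|\nabla h|\les|x|^{-1}$, we have $|(\p_t^2+H)\Phi|\les T^{-2}\Phi^{1/p}$. Young's inequality and the identity $2p'=2+k_c$ then give
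\begin{equation}\label{up}
\int\psi\,\Phi|_{t=0}\,dx+\frac12\iint|u|^p\Phi\,dx\,dt\les T^{n-1-k_c}.
\end{equation}
The first integral is at least $c\,\e T^{n-1-k}$, whence $T^{k_c-k}\les1/\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bt}(b)]
Suppose that $u$ is global and that $\psi$ is supported in $|x|\leq R$. For large $T$, let
\[
\Omega_T=\{T/2\leq t\leq T,\ |x|\leq t+R\},\qquad\mathcal A(T)=\iint_{\Omega_T}|u|^p\,dx\,dt.
\]
Using \eqref{up} with $8T$ in place of $T$, we get $\mathcal A(T)\les T^{n-1-k_c}$. If $\Psi$ is a positive solution of $(\p_t^2+H)\Psi=0$, then the choice $\Phi=\xi(t/T)\Psi$ leads to
\begin{equation}\label{ps}
\int\psi\,\Psi|_{t=0}\,dx+\int_0^{T/2}\!\!\int|u|^p\Psi\,dx\,dt\les\mathcal A(T)^{1/p}\,\bigl\|T^{-2}\Psi+T^{-1}|\p_t\Psi|\bigr\|_{L^{p'}(\Omega_T)}.
\end{equation}
First, take $\Psi=e^{-\la_0t}\chi_{\la_0}$. By \eqref{chi}, the last norm is $O(T^{n/p'-(n+1)/2})$. We deduce that
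\[
T^{n-(n-1)p/2}\les\mathcal A(T)\les T^{n-1-k_c}.
\]
This is impossible when $p<p_n$.

When $p=p_n$, both exponents equal $\mu=(n-1)/2-1/p>0$, so $\mathcal A(T)\approx T^\mu$. We now take
\[
\Psi=\int_0^{\la_0}e^{-\la(t+R+1)}\chi_\la(x)\,\la^{\mu-1}\,d\la.
\]
For large $t$ and $|x|\leq t+R$, one has
\[
\Psi\approx t^{-\mu},\qquad|\p_t\Psi|\les t^{-(n-1)/2}\,(t+R+1-|x|)^{-1/p'}.
\]
Indeed, the lower bound comes from the range $\la\leq1/t$. The upper bounds follow from \eqref{chi}, using the exponential factor when $|x|\leq t/2$ and the factor $\br{\la x}^{-(n-1)/2}$ as well when $|x|\geq t/2$. The right hand side of \eqref{ps} is thus at most a constant times
\[
T^{\mu/p}\Bigl(T^{(n+1)/p'-2-\mu}+T^{n/p'-(n+1)/2}(\ln T)^{1/p'}\Bigr)=1+(\ln T)^{1/p'},
\]
where the powers of $T$ cancel because of \eqref{pn}. On the left hand side, however, each large dyadic time interval contributes at least a fixed positive amount. This gives $\ln T\les(\ln T)^{1/p'}$, a contradiction.
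\end{proof}

\section{Blow-up due to the Potential}\label{BP}
When \eqref{S} fails, an arbitrarily shallow well produces a bound state. The following lemma measures its energy.

\begin{lemma}\label{well}
Suppose that \eqref{S} fails and let $B\subset\R^n$ be a ball. There exists $c>0$ such that, for all small $m>0$, the spectrum of $H-m1_B$ contains a point below $-c^2m^2$.
\end{lemma}

\begin{proof}
This is clear if $Q$ takes a negative value, so assume that $Q\geq0$. Choose $f_j$ with $\|\nabla f_j\|_{L^2}=1$ and $Q(f_j)\to0$, converging weakly in $\dot H^1$ to some $f$. Since $V\in L^{n/2}$, we have
\[
\int Vf^2\,dx=\lim_{j\to\infty}\int Vf_j^2\,dx=-1.
\]
Thus $f\neq0$ and $Q(f)=0$. It follows that $\chi=|f|$ minimizes $Q$ and solves $H\chi=0$. By Harnack's inequality and Lemma \ref{pos}(a), we have $0<\chi\les\br x^{2-n}$.

For small $\la>0$, the function $g=\xi(\la|x|)\chi$ equals $\chi$ on $B$ and satisfies
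\[
\|g\|_{L^2}^2\les\la^{-1},\qquad Q(g)=\int\chi^2\,|\nabla\xi(\la|x|)|^2\,dx\les\la.
\]
If $\la$ is a small multiple of $m$, then $Q(g)-m\int_Bg^2\leq-\frac m2\int_B\chi^2$. Dividing by $\|g\|_{L^2}^2\les1/m$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bt}(c)]
Suppose that $u$ is global, and fix a ball $B$ on which $\psi$ has a positive lower bound. The essential spectrum of $H-m1_B$ is $[0,\infty)$. By Lemma \ref{well}, the bottom of its spectrum is an eigenvalue $-\omega^2$ with $\omega\geq cm$. The corresponding eigenfunction $g$ is positive and decays exponentially. The function $\Psi=e^{-\omega t}g$ is then integrable over $t>0$ and satisfies
\[
(\p_t^2+H)\Psi=m1_B\Psi.
\]
With $\Phi=\xi(t/T)^{2p'}\Psi$ and $T\geq1$, we have
\[
|(\p_t^2+H)\Phi|\leq\bigl(m1_B+C_mT^{-1}\bigr)\,\Phi^{1/p}\,\Psi^{1/p'}.
\]
We insert this in \eqref{weak}, absorb $|u|^p\Phi$ by Young's inequality and let $T\to\infty$. The result is
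\[
\int_Bg\,dx\les\int\psi g\,dx\les m^{p'}\omega^{-1}\int_Bg\,dx\les m^{p'-1}\int_Bg\,dx,
\]
with constants that do not depend on $m$. Since $p'>1$, this fails for small $m$.
\end{proof}

\section{Known estimates for the free equation}\label{app}
The facts quoted here hold for $n\geq3$. The forward fundamental solution $E$ of $\p_t^2-\Delta$ is supported in $t\geq|x|$, and
\begin{equation}\label{E}
E(x,t)=c_n(t^2-|x|^2)^{-(n-1)/2}\qquad\text{for } t>|x|,
\end{equation}
with $c_n=0$ when $n$ is odd. The kernel of $R_0(z)$ is given by a Hankel function. It is continuous in $z$ for $\operatorname{Im}z\geq0$ and $x\neq y$, and it satisfies
\begin{equation}\label{ker}
|R_0(z)(x,y)|\les|x-y|^{2-n}+|z|^{(n-3)/2}|x-y|^{-(n-1)/2}.
\end{equation}

\begin{lemma}[Kato--Yajima \cite{KY}, Agmon--H\"ormander \cite{AH}]
Uniformly for $\operatorname{Im}z\geq0$, one has
\begin{align}
\||x|^{-1}R_0(z)|x|^{-1}\|_{L^2\to L^2}&\les1,\label{KY}\\
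\|1_{|x|\leq T}R_0(z)1_{|x|\leq R}\|_{L^2\to L^2}&\les|z|^{-1}(TR)^{1/2},\qquad|z|,T,R\geq1.\label{AH}
\end{align}
\end{lemma}

\begin{lemma}[Agmon \cite{Ag}, Kato \cite{Kt}]\label{ak}
Let $V$ satisfy \eqref{V} and let $z\neq0$ be real. If $f=-R_0(z)Vf$ and $\br x^{-\kappa/2}f\in L^2$, then $f=0$.
\end{lemma}

\begin{lemma}
For any $G$ and any solution $w$ of the free wave equation,
\begin{align}
\||x|^{-1}\LL_0G\|_2+\|\LL_0G\|_b&\les\||x|G\|_2,\label{sm1}\\
\||x|^{-1}w\|_2+\|w\|_b&\les\|w(\cdot,0)\|_{\dot H^{1/2}}+\|\p_tw(\cdot,0)\|_{\dot H^{-1/2}}.\label{sm2}
\end{align}
\end{lemma}

Here the $L^2$ bounds are the smoothing estimates that follow from \eqref{KY}, and the $L^b$ bound in \eqref{sm2} is due to Strichartz \cite{Str}. The $L^b$ bound in \eqref{sm1} follows from \eqref{sm2}, duality and the Christ--Kiselev lemma \cite{CK}; see \cite{BPST} for this argument.

\begin{lemma}[Tataru \cite{Tat}]\label{tat}
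Let $2<q\leq b$, define $\theta,\beta$ by \eqref{th}, and let $0\leq\sigma<(n-1)\theta$. If $G$ is supported in $t\geq|x|$, then
\begin{equation}\label{tat1}
\|(t^2-|x|^2)^{(\sigma-\beta)/2}\LL_0G\|_q\les\|(t^2-|x|^2)^{(\sigma+\beta)/2}G\|_{q'}.
\end{equation}
\end{lemma}

This is the scale-invariant form of the estimate in \cite{GLS}. The upper bound on $\sigma$ says that the exponent on the left is less than $(n-1)/2-n/q$.

\begin{thebibliography}{99}
\bibitem{AMW} E. Adamson, J. Metcalfe and C. Wang, \emph{The Strauss conjecture for the wave equation with scattering damping}, arXiv:2610.14614.
\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa 2 (1975).
\bibitem{AH} S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976).
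\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential}, J. Funct. Anal. 203 (2003).
\bibitem{CK} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001).
\bibitem{DFW} W. Dai, D. Fang and C. Wang, \emph{Long-time existence for semilinear wave equations with the inverse-square potential}, arXiv:2104.10816.
\bibitem{DGK} P. D'Ancona, V. Georgiev and H. Kubo, \emph{Weighted decay estimates for the wave equation}, J. Differential Equations 177 (2001).
\bibitem{GHK} V. Georgiev, C. Heiming and H. Kubo, \emph{Supercritical semilinear wave equation with non-negative potential}, Comm. Partial Differential Equations 26 (2001).
\bibitem{GK} V. Georgiev and H. Kubo, \emph{Global solvability for nonlinear wave equations with singular potential}, arXiv:2201.07128.
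\bibitem{GLS} V. Georgiev, H. Lindblad and C. D. Sogge, \emph{Weighted Strichartz estimates and global existence for semilinear wave equations}, Amer. J. Math. 119 (1997).
\bibitem{HMSSZ} K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge and Y. Zhou, \emph{On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles}, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{ISW} M. Ikeda, M. Sobajima and K. Wakasa, \emph{Blow-up phenomena of semilinear wave equations and their weakly coupled systems}, J. Differential Equations 267 (2019).
\bibitem{ITW} M. Ikeda, Z. Tu and C. Wang, \emph{Blow-up of damped semilinear wave equation with short range potential and critical power nonlinearity}, arXiv:2610.25668.
\bibitem{Jo} F. John, \emph{Blow-up of solutions of nonlinear wave equations in three space dimensions}, Manuscripta Math. 28 (1979).
\bibitem{Ka} P. Karageorgis, \emph{Existence and blow up of small-amplitude nonlinear waves with a sign-changing potential}, arXiv:math/0503171.
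\bibitem{KNO} J. Kato, M. Nakamura and T. Ozawa, \emph{A generalization of the weighted Strichartz estimates for wave equations and an application to self-similar solutions}, Comm. Pure Appl. Math. 60 (2007).
\bibitem{Kt} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959).
\bibitem{KY} T. Kato and K. Yajima, \emph{Some examples of smooth operators and the associated smoothing effect}, Rev. Math. Phys. 1 (1989).
\bibitem{LLTW} N.-A. Lai, M. Liu, Z. Tu and C. Wang, \emph{Lifespan estimates for semilinear wave equations with space dependent damping and potential}, Calc. Var. Partial Differential Equations 62 (2023).
\bibitem{MW} J. Metcalfe and C. Wang, \emph{The Strauss conjecture on asymptotically flat space-times}, arXiv:1605.02157.
\bibitem{Pl} F. Planchon, \emph{Self-similar solutions and semi-linear wave equations in Besov spaces}, J. Math. Pures Appl. 79 (2000).
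\bibitem{RS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math. 155 (2004).
\bibitem{SW} K. Shao and C. Wang, \emph{Global solutions with small initial data to semilinear wave equations with energy supercritical powers}, arXiv:2211.01594.
\bibitem{Sid} T. C. Sideris, \emph{Nonexistence of global solutions to semilinear wave equations in high dimensions}, J. Differential Equations 52 (1984).
\bibitem{Sta} G. Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier 15 (1965).
\bibitem{ST} W. A. Strauss and K. Tsutaya, \emph{Existence and blow up of small amplitude nonlinear waves with a negative potential}, Discrete Contin. Dynam. Systems 3 (1997).
\bibitem{Str} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. 44 (1977).
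\bibitem{Tar} L. Tartar, \emph{Interpolation non lin\'eaire et r\'egularit\'e}, J. Funct. Anal. 9 (1972).
\bibitem{Tat} D. Tataru, \emph{Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation}, Trans. Amer. Math. Soc. 353 (2001), 795--807.
\bibitem{YZ} B. Yordanov and Q. S. Zhang, \emph{Finite time blow up for critical wave equations in high dimensions}, J. Funct. Anal. 231 (2006).
\bibitem{Zh} Y. Zhou, \emph{Blow up of solutions to semilinear wave equations with critical exponent in high dimensions}, Chin. Ann. Math. Ser. B 28 (2007).
\end{thebibliography}
\end{document}
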